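\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{The two-boost problem for the restricted three-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in the circular restricted three-body problem any two points are joined by a collision-free orbit of any prescribed energy $c\geq 0$, for all masses. In space this range is optimal. In the plane it extends below zero, the Ma\~n\'e critical value, by an amount independent of the two positive masses. Moreover, in the plane all pairs of points can be joined at energy $c$, for every sufficiently small positive mass ratio, if and only if $c\geq-1$.
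\end{abstract}

\maketitle

\section{Introduction}

Hohmann's transfer \cite{Ho} takes a spacecraft from one circular Kepler orbit to another with two impulses and leaves the rest to gravity. Cieliebak, Frauenfelder, Miranda and Wi\'sniewska \cite{CFMW} turned this into a question about Hamiltonian systems, the \emph{two-boost problem}, with the restricted three-body problem as the intended application. The present paper treats that application.

Let $H:T^*Q\to\R$ be a Hamiltonian. A \emph{chord} of energy $c$ from $q_0$ to $q_1$ is an orbit $[0,T]\to H^{-1}(c)$ that starts in $T^*_{q_0}Q$ and ends in $T^*_{q_1}Q$. We call the two-boost problem \emph{solvable at energy $c$} if such a chord exists for all $q_0\neq q_1$ in $Q$. We consider
\begin{equation}\label{H}
H(q,p)=\tfrac12|p|^2-\la p,\Omega q\ra-V(q),\qquad q\in Q=\R^d\setminus\PP,
\end{equation}
where $d\geq2$, $\Omega$ is a skew-symmetric matrix and $\PP$ is a finite, possibly empty, set of singularities. Since $\PP$ is removed from $Q$, chords are free of collisions by definition.

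The \emph{circular restricted three-body problem} $H_\mu$ with mass ratio $0<\mu\leq\frac12$ is the case in which $Q\subset\C$ (planar) or $Q\subset\C\times\R$ (spatial), $\Omega$ is multiplication by $i$ on $\C$ and zero on $\R$, and
$$
V_\mu(q)=\frac{1-\mu}{|q-S|}+\frac{\mu}{|q-J|},\qquad S=-\mu,\quad J=1-\mu .
$$
We call the primaries $S$ and $J$ the Sun and Jupiter. For $\mu=0$, with $\PP=\{0\}$, one obtains the rotating Kepler problem.

The earlier results concern the plane and use Lagrangian Rabinowitz Floer homology. In \cite{CFMW} the problem is solved for $c>0$ and smooth $V\geq0$ that decay faster than $|q|^{-2}$, or like $|q|^{-2}$ with a small coefficient, and satisfy a matching derivative bound. Wi\'sniewska \cite{W1} allows smooth potentials with Newtonian decay, for energies above a bound that grows with $|q_0|$ and $|q_1|$. In \cite{W2} she treats the rotating Kepler problem for $c\geq2\max\{|q_0|,|q_1|\}^2$, with collisions permitted. The three-body problem itself at positive energies is named in \cite{W1} as the goal of this program. Our first result needs no decay and admits collision singularities.

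\begin{thm}\label{thm:general}
Let $H$ be as in \eqref{H}, with $V\in C^\infty(Q)$ and $|q-z|V(q)\to m_z>0$ as $q\to z$ for each $z\in\PP$. Suppose that
$$
V+c>0\qquad\text{and}\qquad\int^\infty\Big(c+\min_{|q|=r}V(q)\Big)^{1/2}dr=\infty .
$$
Then the two-boost problem is solvable at energy $c$. In particular, it is solvable whenever $V\geq0$ and $c>0$.
\end{thm}

\begin{cor}\label{cor:nonneg}
For $0\leq\mu\leq\frac12$, the planar and the spatial two-boost problems for $H_\mu$ are solvable at every energy $c\geq0$. In the spatial case, and in the planar case with $\mu=0$, they are not solvable at any $c<0$.
\end{cor}

Zero is also the Ma\~n\'e critical value of $H_\mu$ (Remark~\ref{rem:Mane}), so one might expect it to be the threshold in general. In the planar three-body problem it never is.

\begin{thm}\label{thm:uniform}
There is a constant $c_0<0$ such that, for every $0<\mu\leq\frac12$, the planar two-boost problem for $H_\mu$ is solvable at every energy $c\geq c_0$.
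\end{thm}

Our main result finds the threshold for small mass ratios.

\begin{thm}\label{thm:main}
Consider the planar restricted three-body problem.
\begin{enumerate}
\item[(a)] There is $\mu_0>0$ such that for $0<\mu<\mu_0$ the two-boost problem is solvable at every energy $c\geq-1$.
\item[(b)] For each $\delta>0$ there is $\mu_\delta>0$ such that for $0<\mu<\mu_\delta$ it is not solvable at any energy $c\leq-1-\delta$.
\end{enumerate}
\end{thm}

So the threshold is $0$ at $\mu=0$ and tends to $-1$ as $\mu\searrow0$. The reason is that a Kepler orbit ejected from the Sun with energy $c<0$ has apocentre distance $1/|c|$. It can reach Jupiter, and be deflected there, exactly when $c\geq-1$. The highest critical value of $H_\mu$ tends to $-\frac32$ as $\mu\to0$, so (b) includes energies at which the Hill region is all of $Q$.

Theorem~\ref{thm:general} is proved by minimizing Maupertuis length, and its ingredients are classical. The Finsler metric above the Ma\~n\'e value appears in \cite{CIPP}, and Moeckel \cite{Moe} used the Maupertuis principle in the restricted problem. That minimizers avoid collisions is the theme of \cite{Mar}, of \cite{Pan} for the $n$-centre problem, and of \cite{CY} for the restricted problem at fixed time. To pass below zero we add a one-form that is closed wherever minimizers go, an idea due to Mather \cite{Mat}. The chords in Theorem~\ref{thm:main}(a) are orbits of Poincar\'e's second species, for which see \cite{BM,GLS}. Here the endpoints must be handled uniformly, including endpoints near a primary or near infinity, and at $c=-1$ the approach to Jupiter degenerates. We therefore give a direct proof. Part (b) uses invariant tori near collision, in the spirit of \cite{CL}.

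\begin{rem}\label{rem:Mane}
The Ma\~n\'e critical value is the infimum of all $c$ for which $\int(L+c)\,dt\geq0$ on every closed curve, where $L=\frac12|\dot q+\Omega q|^2+V_\mu$. We have $L>0$, and the loop $Re^{-it}$ has action $2\pi c+O(1/R)$. Hence this value is $0$, as anticipated in \cite{CFMW} on the basis of \cite{Ni}.
\end{rem}

\begin{rem}
We do not know whether Theorem~\ref{thm:main}(a) holds for all $0<\mu\leq\frac12$, and we do not compute $c_0$ or $\mu_0$. We also compute no Floer homology, and we do not treat the momentum-dependent perturbations allowed in \cite{CFMW,W2}.
\end{rem}

\section{Minimizing chords}

This section contains the variational arguments. They prove Theorem~\ref{thm:general} and Corollary~\ref{cor:nonneg} and give a first range of negative energies.

\subsection{The Maupertuis metric}

Let $X$ be a smooth vector field on $\R^d$, and let $W:Q\to(0,\infty)$ be smooth with $|q-z|W(q)\to m_z>0$ at each $z\in\PP$. Put
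\begin{align*}
K(q,p)&=\tfrac12|p|^2-\la p,X(q)\ra-W(q),\\
F(q,\xi)&=\max\{\la p,\xi\ra\mid K(q,p)\leq0\}=\sqrt{|X|^2+2W}\,|\xi|+\la X,\xi\ra .
\end{align*}
Since $W>0$, the function $F$ is a Finsler metric on $Q$. By the Maupertuis principle its geodesics are, up to an increasing change of parameter, the projections of the orbits on $K^{-1}(0)$.

\begin{prop}\label{prop:min}
Suppose that outside a compact set there is a $C^1$ function $u$ with $K(q,\nabla u)\leq0$ and $u\to+\infty$ as $|q|\to\infty$. Then any two distinct points of $Q$ are joined by a path of minimal $F$-length in $Q$. This path is the projection of an orbit on $K^{-1}(0)$.
\end{prop}

The following lemma keeps short paths away from $\PP$. Write $F_z=(2m_z/|q-z|)^{1/2}|\xi|$.

\begin{lem}\label{lem:shortcut}
Let $z$ be the only point of $\PP$ in $\overline B_\rho(z)$, and let $\frac{19}{20}F_z\leq F\leq\frac{21}{20}F_z$ on this ball. Suppose a path in $Q$ has its endpoints outside $B_\rho(z)$ and meets $\overline B_{\rho/100}(z)$. Then it becomes strictly shorter if the part between its first and last points on $\partial B_\rho(z)$ is replaced by a shortest great circle arc.
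\end{lem}

\begin{proof}
That part crosses the shell between the two spheres twice. Its length is thus at least
$$
2\cdot\tfrac{19}{20}\int_{\rho/100}^\rho\sqrt{2m_z/r}\,dr=3.42\sqrt{2m_z\rho}.
$$
The arc has length at most $\frac{21}{20}\pi\sqrt{2m_z\rho}<3.3\sqrt{2m_z\rho}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:min}]
We have $F\geq du$ outside a compact set, so a minimizing sequence of paths stays in a bounded set. Since $F/F_z\to1$ at $z$, Lemma~\ref{lem:shortcut} applies for all small $\rho$. We may therefore assume that the sequence stays in a compact subset of $Q$. There $F$ is comparable to the Euclidean norm. The Arzel\`a--Ascoli theorem and the lower semicontinuity of length give a path that minimizes among all paths in $Q$. Hence it is a geodesic.
\end{proof}

\subsection{Nonnegative energies}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $X=\Omega q$ and $W=V+c$, so that $K=H-c$. Let $u$ be radial with $u'(r)^2=2\min_{|q|=r}W$ and $u'>0$. Since $\la q,\Omega q\ra=0$, we have $K(q,\nabla u)\leq0$. By hypothesis $u\to\infty$, so Proposition~\ref{prop:min} applies.
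\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonneg}]
As $V_\mu\geq1/(|q|+1)$, Theorem~\ref{thm:general} applies for $c\geq0$. Let $c<0$. In the spatial problem $H_\mu\geq-V_\mu>c$ over distant points of the rotation axis, so no chord starts there. In the planar problem with $\mu=0$ the angular momentum $G=\la p,iq\ra$ is conserved, and $c+G=\frac12|p|^2-1/|q|$. Thus $G\geq|c|/2$ when $|q|\geq2/|c|$, whereas $G=O(|q|^{1/2})$ as $q\to0$. So points near the Sun are not joined to distant points.
\end{proof}

\subsection{Below the Ma\~n\'e critical value}

From now on $d=2$.

\begin{prop}\label{prop:flux}
There is an absolute constant $k>0$ such that the two-boost problem for $H_\mu$ is solvable whenever $0<\mu\leq\frac12$ and $-k\mu\leq c<0$.
\end{prop}

\begin{proof}
Put $\eps=-c$ and $\rho=k_1\mu$, where $k_1\leq\frac14$ is a small absolute constant. We require $k\leq k_1/200$. Fix $q_0\neq q_1$.

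\emph{Case 1: some primary $z$ has distance at least $\rho$ from both $q_0$ and $q_1$.}
Let $0\leq\chi\leq1$ be smooth, equal to $0$ on $B_{\rho/200}(z)$ and to $1$ outside $B_{\rho/100}(z)$. Set $\alpha=\chi\,i(q-z)/|q-z|^2$ and $K(q,p)=H_\mu(q,p+\eps\alpha)-c$. This corresponds to
$$
X=iq-\eps\alpha,\qquad W=V_\mu-\eps\big(1-\la\alpha,iq\ra\big)-\tfrac12\eps^2|\alpha|^2 .
$$
We have $\eps|\alpha|\leq1$ and $|\alpha|\leq1/|q-z|$. Moreover,
$$
|1-\la\alpha,iq\ra|\leq1-\chi+\frac{\chi|z|}{|q-z|}\leq\frac1{|q-z|}.
$$
Since $V_\mu\geq\mu/|q-z|$, it follows that $|W-V_\mu|\leq\frac32kV_\mu$. In particular $W\geq V_\mu/2$. The function $u=|q|^{1/2}$ satisfies the hypothesis of Proposition~\ref{prop:min}, because $\frac12|\nabla u|^2=1/(8|q|)$ and $\la X,\nabla u\ra=O(|q|^{-3/2})$. So there is a minimizer from $q_0$ to $q_1$.

On $\overline B_\rho(z)$ we have $|X|\leq3$, $|V_\mu-m_z/|q-z||\leq2$ and $m_z/|q-z|\geq1/k_1$. Hence $F/F_z=1+O(\sqrt{k_1})$ there. For small $k_1$, Lemma~\ref{lem:shortcut} shows that the minimizer avoids $\overline B_{\rho/100}(z)$. Outside this disc $\alpha$ is the closed form $d\arg(q-z)$, so the translation $p\mapsto p+\eps\alpha$ is symplectic. It carries our orbit of $K$ to a chord of $H_\mu$ of energy $c$.

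\emph{Case 2: each of the discs $B_\rho(S)$, $B_\rho(J)$ contains one endpoint.}
Let $R>2$, and let $0\leq\chi\leq1$ equal $1$ on $B_R(0)$ and $0$ outside $B_{2R}(0)$. Take $X=iq$ and $W=V_\mu-\eps\chi$. If $k\leq1/(4R+2)$, then $W\geq V_\mu/2$, and Proposition~\ref{prop:min} gives a minimizer. On $B_2(0)$ we have
$$F\leq C\big(1+|q-S|^{-1/2}+|q-J|^{-1/2}\big)|\xi|.$$
So a path of two straight segments joins the endpoints with length at most an absolute constant $C_1$. A path that leaves $B_R(0)$ has length at least $\int_2^R(r+1)^{-1/2}dr$. We fix $R$ so that this exceeds $C_1$. Then the minimizer stays where $K=H_\mu-c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}, given Theorem~\ref{thm:main}(a)]
By Corollary~\ref{cor:nonneg} and Proposition~\ref{prop:flux}, we may take $c_0=-\min\{1,k\mu_0\}$.
\end{proof}

\section{Flybys of Jupiter}

We next describe orbits that pass close to Jupiter when $\mu$ is small. Write $x\wedge y=\operatorname{Im}(\bar xy)$, $\hat x=x/|x|$, $q=re^{i\theta}$ and $G=q\wedge p$. Orbits on $H_\mu^{-1}(c)$ satisfy
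$$
\ddot q+2i\dot q=\nabla U,\qquad|\dot q|^2=2(U+c),\qquad U=\tfrac12|q|^2+V_\mu .
$$
The involution $\mathcal I(q,p)=(\bar q,-\bar p)$ preserves $H_\mu$ and reverses time. A \emph{Kepler orbit} is an orbit of the rotating Kepler problem $H_0$. Along it $G$ and the inertial energy $c+G$ are constant, and
\begin{equation}\label{kepler}
\dot r^2=f(r,G):=2(c+G)+\frac2r-\frac{G^2}{r^2},\qquad\dot\theta=\frac G{r^2}-1 .
\end{equation}

\subsection{Regularization}

Let $z$ be a primary of mass $m$, and write $U=m/|q-z|+U_z$. The Levi-Civita substitution $q=z+w^2$, $dt=4|w|^2d\tau$ gives $\dot q=w'/(2\bar w)$ and
\begin{equation}\label{LC}
w''+8i|w|^2w'=\nabla_w\big(4|w|^2(U_z+c)\big),\qquad|w'|^2=8m+8|w|^2(U_z+c).
\end{equation}
Away from the other primary, this system is smooth in $(w,w',\mu,c)$, including at $\mu=0$.

In this section and the next we fix a sequence
$$
(\mu_n,c_n)\to(0,c),\qquad\mu_n>0,\quad-1\leq c_n\leq0 .
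$$
Put $\Sigma_n=H_{\mu_n}^{-1}(c_n)$, $\Sigma=H_0^{-1}(c)$ and $v=\sqrt{2c+3}$. Statements about $\Sigma_n$ are meant for large $n$, and we often drop the index from $\mu_n$.

At Jupiter, \eqref{LC} reads
\begin{equation}\label{saddle}
w''=\kappa^2w+O(|w|^3+|w|^2|w'|),\qquad|w'|^2=8\mu+\kappa^2|w|^2+O(|w|^4),
\end{equation}
where $\kappa^2=8(U_J(J)+c_n)\to4v^2$. The linear part is diagonal in the coordinates
$$
a=\tfrac12(w+w'/\kappa),\qquad b=\tfrac12(w-w'/\kappa),
$$
with eigenvalue $\kappa$ on $a$ and $-\kappa$ on $b$. Fix a small $\rho>0$ and let $D$ be the disc $\{|w|\leq\rho\}=\{|q-J|\leq\rho^2\}$. By \eqref{saddle},
\begin{equation}\label{convex}
(|w|^2)''\geq|w'|^2+\kappa^2|w|^2\qquad\text{over }D .
\end{equation}
Thus orbits that move outward in $D$ continue to do so and leave $D$ transversally.

Let $\gamma_\phi$ be the Kepler orbit in $\Sigma$ with $q(0)=1$ and $\dot q(0)=ve^{i\phi}$. It has
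\begin{equation}\label{Gphi}
\dot r(0)=v\cos\phi,\qquad G=1+v\sin\phi .
\end{equation}
Denote by $\E(\phi)\in\Sigma$ the point at which it leaves $D$.

\begin{lem}\label{lem:eject}
Consider solutions of \eqref{saddle} for $(\mu_n,c_n)$ whose initial data satisfy $(w,w')\to0$, $\la w,w'\ra\geq0$ and $\hat a^2\to e^{i\phi}$. Then the points at which they leave $D$ converge to $\E(\phi)$.
\end{lem}

\begin{proof}
By \eqref{convex}, $\la w,w'\ra=\kappa(|a|^2-|b|^2)$ stays nonnegative until the exit. Hence $a'=\kappa a+O(|a|^3)$, while $|a|=O(\rho+\sqrt\mu)$ by \eqref{saddle}. For small $\rho$ this gives $|a|'\geq\kappa|a|/2$ and $|\hat a'|\leq C|a|^2$. Therefore
$$
|\hat a(\tau)-\hat a(0)|\leq C|a(\tau)|^2 .
$$
The exit times tend to infinity, since the origin is an equilibrium. Let $x$ be a limit of exit points. By these estimates, the backward solution of the limit equation through $x$ stays over $D$, tends to the origin exponentially, and satisfies $\hat a^2\to e^{i\phi}$. It reaches $q=1$ in finite physical time, so it is some $\gamma_{\phi'}$. As $t\searrow0$ along $\gamma_{\phi'}$, we have $\hat w^2\to e^{i\phi'}$ and $w'/w=2|q-1|\dot q/(q-1)\to2v$. Thus $a/w\to1$, and $e^{i\phi'}=e^{i\phi}$.
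\end{proof}

\subsection{The deflection angle}

Let $x\in\Sigma_n$ be an inward moving point over $D$. By \eqref{convex}, $|w|$ has a unique minimum during its passage through $D$, the \emph{pericentre}. This point depends continuously on $x$, and there $w'\neq0$ and $\la w,w'\ra=0$. We define the continuous real function $\beta(x)$ by
$$
w=-i\beta\sqrt\mu\,\hat w'\qquad\text{at the pericentre},
$$
where $\hat w'=w'/|w'|$. The passage is a collision exactly when $\beta=0$. Otherwise $\beta$ has the sign of $g=(q-J)\wedge\dot q$ at the pericentre. Put
$$
\Delta(\beta)=\pi-4\arctan\frac{\beta}{\sqrt{\beta^2+2/v^2}} .
$$
This is a decreasing homeomorphism $\R\to(0,2\pi)$ with $\Delta(0)=\pi$.

\begin{lem}\label{lem:flyby}
Let $x_n\in\Sigma_n$ be inward moving points over $D$ with $x_n\to x\in\Sigma$, where $x$ does not lie over $1$. Suppose that $\beta(x_n)\to\beta\in\R\setminus\{0\}$. Then the Kepler orbit of $x$ hits $1$ before leaving $D$, say with velocity $ve^{i\phi_0}$. The orbits of $x_n$ leave $D$ without collision, at points converging to $\E(\phi_0+\Delta(\beta))$.
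\end{lem}

\begin{proof}
It suffices to argue along subsequences on which $\hat w'$ at the pericentre converges, say to $e$. With $s=\sqrt{\beta^2+2/v^2}$, \eqref{saddle} gives at the pericentre
$$
2a/\sqrt\mu\to(s-i\beta)e,\qquad2b/\sqrt\mu\to-(s+i\beta)e .
$$
By Lemma~\ref{lem:eject} the exit points converge to $\E(\phi)$ with $e^{i\phi}=\lim\hat a^2$. Apply the same lemma to the reversed solutions $\bar w(-\tau)$. It shows that the entry points converge to that of the Kepler orbit which hits $1$ with velocity $-v\lim\hat b^2$. By continuous dependence, $x$ lies on this orbit. Finally,
$$
e^{i(\phi-\phi_0)}=-\Big(\frac{s-i\beta}{s+i\beta}\Big)^2=e^{i\Delta(\beta)}.\qedhere
$$
\end{proof}

\begin{rem}\label{rem:sign}
If instead the Kepler orbit of $x$ misses $1$, then $\beta(x_n)\to\pm\infty$, with the sign of $g$ at its closest approach. Along Kepler orbits $\dot g=O(|q-1|)$. So this sign can be read off at any point where $|q-1|$ is small and $|g|$ is comparable to $|q-1|$: the closest approach is a time $O(|q-1|)$ away, and $g$ changes by $O(|q-1|^2)$ in between.
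\end{rem}

\section{Chords for small mass ratio}

Here we prove Theorem~\ref{thm:main}(a). We show that, from any starting point, almost the whole family $\gamma_\phi$ can be reached approximately. We then intersect this family with its mirror image.

Fix starting points $q^n$, different from the primaries of $H_{\mu_n}$. Let $\RR_n\subset\Sigma_n$ be the set of points on collision-free forward orbits starting over $q^n$.

\begin{define}
A path $\Gamma:[s_0,s_1]\to\Sigma$ over $\C\setminus\{0,1\}$ is \emph{attainable} if, for large $n$, there are continuous maps $\Gamma_n:[0,1]\to\RR_n$ and $\sigma_n:[0,1]\to[s_0,s_1]$ with $\sigma_n(0)=s_0$, $\sigma_n(1)=s_1$ and $\sup|\Gamma_n-\Gamma\circ\sigma_n|\to0$.
\end{define}

Subpaths of attainable paths are attainable. A path also remains attainable if its points are moved forward along their Kepler orbits, for a continuously varying time, without meeting $q=0$ or $q=1$.

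\begin{prop}\label{prop:fan}
After passing to a subsequence, there is a finite set $Z\subset\R/2\pi\Z$ such that $\E|_I$ is attainable for every compact interval $I$ that avoids $Z$.
\end{prop}

We may assume that $q^n$ converges in $\C\cup\{\infty\}$. The following lemmas deal with the possible limits.

\subsection{Paths aimed at Jupiter}

We say that a path $\Gamma$ in $\Sigma$ is \emph{aimed at Jupiter} if it has an interior parameter $s_*$ with the following properties. For $s$ near $s_*$ the orbit of $\Gamma(s)$ crosses the unit circle transversally, at a continuously varying time $t(s)>0$ and at a point $e^{i\theta(s)}$. The function $\theta$ is strictly monotone with $\theta(s_*)\in2\pi\Z$. The orbit of $\Gamma(s_*)$ avoids $0$ and $1$ during $(0,t(s_*))$.

\begin{lem}\label{lem:aimed}
If some attainable path is aimed at Jupiter, then Proposition~\ref{prop:fan} holds.
\end{lem}

\begin{proof}
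Restrict the path to a small interval around $s_*$, and move it forward until it consists of inward moving points over the interior of $D$. Normalize $\theta(s_*)=0$. At the crossing, $g=-\theta(s)(\dot r+o(1))$. So only the orbit of $\Gamma(s_*)$ hits $1$ during this passage, say with velocity $ve^{i\phi_0}$. By Remark~\ref{rem:sign}, $\beta\circ\Gamma_n$ tends to $+\infty$ at one end and to $-\infty$ at the other.

Put $Z=\{\phi_0,\phi_0+\pi\}$. If $I$ avoids $Z$, then modulo $2\pi$ we have $I=\phi_0+\Delta(B)$ for a compact interval $B\not\ni0$. Choose a subinterval of $[0,1]$ that $\beta\circ\Gamma_n$ maps onto $B$, taking endpoints to endpoints. The exit points of the corresponding orbits form a path in $\RR_n$. By Lemma~\ref{lem:flyby} and compactness, its distance from $\E(\phi_0+\Delta\circ\beta\circ\Gamma_n)$ tends to zero uniformly.
\end{proof}

For $q\neq0$ let $x_q(G)\in\Sigma$ be the point over $q$ with angular momentum $G$ and $\dot r>0$. It exists when $f(|q|,G)>0$.

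\begin{lem}\label{lem:kepler}
For every $q\neq0$ there is a nonempty open interval $I_q$ such that $x_q$ is aimed at Jupiter on every subinterval of $I_q$. For $q=1$ and $c=-1$ we have $I_q=(0,1)$.
\end{lem}

\begin{proof}
Let $r=|q|$. If $r>c^2/2$, then $f(r,-c)>0$, and we put $G_+=-c$. Otherwise $f(r,0)>0\geq f(r,-c)$, and we let $G_+$ be the zero of the concave quadratic $f(r,\cdot)$ in $(0,-c]$. Let $I_q$ be the largest open interval with right endpoint $G_+$ on which $G\neq0$, $f(r,G)>0$ and $f(1,G)>0$. It is nonempty because $f(1,G)=2c+3-(G-1)^2$.

For $G\in I_q$ the orbit of $x_q(G)$ is a nonradial ellipse in the inertial frame, and it crosses the unit circle transversally. Let $\theta_1(G),\theta_2(G),\dots$ be the values of the continuous polar angle at the successive crossings at positive times. They are real analytic, and
\begin{equation}\label{twist}
\theta_{j+2}=\theta_j\pm2\pi-T(G),\qquad T(G)=2\pi\big(-2(c+G)\big)^{-3/2},\quad T'>0 .
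\end{equation}

We claim that no $\theta_j$ is constant. If $r<1$, then \eqref{kepler} gives
\begin{equation}\label{theta1}
\theta_1'(G)=\int_r^1\Big(\frac{1}{y^2f(y,G)^{1/2}}+\frac{(1-G/y^2)^2}{f(y,G)^{3/2}}\Big)dy>0 .
\end{equation}
All other crossings, and all crossings if $r\geq1$, come after the first apocentre. If $G_+=-c$, their times tend to infinity as $G\nearrow G_+$, while the angle swept in the inertial frame stays bounded. Then $\theta_j\to-\infty$. If $G_+<-c$, then $r<\frac12$ and $\theta_j-\theta_1$ extends analytically across $G_+$. In this case $f(r,G_+)=0$ and $2(1-G_+/r^2)=\partial_Gf(r,G_+)\neq0$. So \eqref{theta1} and Fatou's lemma give $\theta_1'\to\infty$, and hence $\theta_j'\to\infty$. This proves the claim.

On a compact subinterval of $I_q$, \eqref{twist} shows that $\theta_j'\to-\infty$ uniformly as $j\to\infty$, and each $\theta_j'$ has finitely many zeros. After shrinking the subinterval, no $\theta_j'$ vanishes on it. For large $j$ the function $\theta_j$ takes a value in $2\pi\Z$ at an interior point $G_*$. The least $j$ with $\theta_j(G_*)\in2\pi\Z$ gives the required crossing.
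\end{proof}

\subsection{Starting near infinity or near a primary}

\begin{lem}\label{lem:infty}
If $q^n\to\infty$, then some attainable path is aimed at Jupiter.
\end{lem}

\begin{proof}
Let $r_n=|q^n|$ and $\delta_n=\max\{\mu_n,1/r_n\}^{1/2}$. Consider the orbits in $\Sigma_n$ that start over $q^n$ with $\dot r<0$ and $G(0)\in[\frac32,\frac32+\delta_n]$. They satisfy
$$
\dot r^2=2(c_n+G)+2V_\mu-G^2/r^2,\qquad\dot G=\partial_\theta V_\mu .
$$
For $r\geq2$ we have $|V_\mu-1/r|+|\partial_\theta V_\mu|\leq C\mu/r^2$. As long as $r\geq2$ and $G$ is close to $\frac32$, we get $\frac12\leq\dot r^2\leq5$, and hence $G=G(0)+O(\mu)$. So all these orbits reach $r=2$.

Compare the two extreme orbits at equal radii. Since $\partial_Gf\geq1$ in this region, their values of $\dot r^2$ differ by at least $\delta_n-O(\mu_n)\geq\delta_n/2$. Their travel times therefore differ by at least a constant multiple of $\delta_n(r_n-2)$, which tends to infinity. The change of $\theta$ is minus the travel time, up to the bounded term $\int G r^{-2}dt$. Hence the arrival angle at $r=2$ sweeps out an interval whose length tends to infinity.

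It follows that the circle $\{r=2,\ G=\frac32,\ \dot r<0\}\subset\Sigma$, parametrized by $\theta$ on any compact interval, is attainable. Its orbits reach the unit circle transversally, since $f(r,\frac32)>0$ for $1\leq r\leq2$. They are rotations of each other, so this path is aimed at Jupiter.
\end{proof}

\begin{lem}\label{lem:sun}
If $q^n\to0$ and $c>-1$, then some attainable path is aimed at Jupiter.
\end{lem}

\begin{proof}
Use \eqref{LC} at the Sun, with $w(0)=w_n$, $w_n^2=q^n-S$ and $\psi=\arg w'(0)$. The solutions converge, uniformly in $\psi$, to the Kepler ejection orbits with $w(0)=0$ and $w'(0)=\sqrt8e^{i\psi}$. These have $G=0$ and are rotations of each other. They reach the unit circle transversally because $f(1,0)=2c+2>0$. Let $\psi_0$ be a direction for which the first crossing is at $1$. Choose the root $w_n$ so that $\la w_n,e^{i\psi_0}\ra\geq0$. For $\psi$ near $\psi_0$, the function $\la w,e^{i\psi_0}\ra$ increases strictly on a fixed interval $[0,\tau_0]$, so no collision occurs. The limit orbits at time $\tau_0$ form the desired path.
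\end{proof}

\begin{lem}\label{lem:jupiter}
If $q^n\to1$, then Proposition~\ref{prop:fan} holds.
\end{lem}

\begin{proof}
Let $w_n^2=q^n-J$ and assume that $\hat w_n\to e_0$. Put $Z=\{\arg(-e_0^2)\}$. On an interval $I$ avoiding $Z$, choose a continuous root $e=e(\phi)$ of $e^{i\phi}$ with $\la e,w_n\ra\geq\eta|w_n|$, where $\eta>0$ is independent of $\phi$ and $n$.

Let $\kappa\ell_n$ be the speed $|w'|$ prescribed over $w_n$. By \eqref{saddle}, $\ell_n^2\geq(1-o(1))|w_n|^2$. Define
$$
N=\big(\la e,w_n\ra^2+\ell_n^2-|w_n|^2\big)^{1/2}\geq\tfrac12\la e,w_n\ra,\qquad2\lambda=\la e,w_n\ra+N .
$$
Take the initial data $w=w_n$ and $w'=\kappa(2\lambda e-w_n)$. They have the right speed, and
$$
a=\lambda e,\qquad|b|\leq(1+2/\eta)\lambda,\qquad\la w,e\ra>0,\qquad\la w',e\ra=\kappa N\geq\tfrac23\kappa\lambda .
$$
As $\lambda\to0$, the rescaled solution $w/\lambda$ is $C^1$-close on bounded intervals to the solution of $w''=\kappa^2w$ with the same initial data, uniformly in $\phi$. Fix $\tau_0$ with $e^{4v\tau_0}>1+2/\eta$. Then $\la w,e\ra$ increases on $[0,\tau_0]$, and at time $\tau_0$ we have $|b|<|a|$ and $\hat a=e+o(1)$. Afterwards $|w|$ increases, so there is no collision. By Lemma~\ref{lem:eject} the exit points converge to $\E(\phi)$, uniformly on $I$.
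\end{proof}

\subsection{The borderline energy}

At $c=-1$ the Kepler ejection orbits only touch the unit circle, so they all pass on the same side of Jupiter. We show that some perturbed orbit still comes within distance $O(\mu)$ of Jupiter. This is close enough for a deflection of definite size.

\begin{lem}\label{lem:border}
If $q^n\to0$ and $c=-1$, then $\E|_I$ is attainable for some interval $I\subset(-\frac\pi2,0)$ of positive length.
\end{lem}

\begin{proof}
We use $w_n$ and $\psi$ as in Lemma~\ref{lem:sun}. The limit ejection orbits have apocentre distance $1$. For some $\psi_0$ the first apocentre is at $q=1$, with velocity $-i$. Fix a small compact interval $\Psi$ around $\psi_0$. For $\psi\in\Psi$, let $\Gamma_n(\psi)\in\Sigma_n$ be the point where the regularized solution with initial data $(w_n,\psi)$ enters $D$.

For $\psi\neq\psi_0$ the limit orbit crosses the positive real axis near its apocentre at a point to the left of $1$, with velocity close to $-i$. There $g$ is positive and comparable to $|q-1|$. By Remark~\ref{rem:sign},
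\begin{equation}\label{ends}
\beta(\Gamma_n(\psi))\to+\infty\qquad\text{at both ends of }\Psi .
\end{equation}

\emph{Step 1: for a suitable root $w_n$ and some $\psi_n\in\Psi$, the regularized Kepler orbit of energy $c_n$ with initial data $(w_n,\psi_n)$ hits $1$ near its first apocentre.}

Put $r=|w_n|^2$. For $\sigma\in[0,\pi]$, consider the regularized Kepler orbit of energy $c_n$ from $w_n^2$ whose momentum has argument $\arg w_n^2+\sigma$. Its angular momentum satisfies $\sqrt r\sin\sigma\leq G\leq C\sqrt r$. Let $\vartheta(\sigma)$ be a continuous choice of the polar angle at its first apocentre. This angle is a smooth function of the Levi-Civita initial data, and it equals $2\psi+\mathrm{const}$ at $w=0$. Moreover $\psi=\arg w_n+\sigma+o(1)$ in $C^1$. Hence $\vartheta(\sigma)=\vartheta(0)+2\sigma+o(1)$ and $|\vartheta'|\leq C$.

The orbits with $\sigma=0$ and $\sigma=\pi$ are radial. In the inertial frame the second one falls into the Sun, returns after a time $O(r^{3/2})$, and then follows the first one. Thus
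$$
\vartheta(\pi)=\vartheta(0)+2\pi+O(r^{3/2}).
$$
So either $\vartheta(\sigma)\in2\pi\Z$ for some $\sigma\in[0,\pi]$, or $\vartheta(0)$ is within $O(r^{3/2})$ of $2\pi\Z$. In the second case take $\sigma=r$. Then $\vartheta=O(r)$ modulo $2\pi$ and $G\geq r^{3/2}/2$. In both cases we have an orbit with $G\geq0$ and, modulo $2\pi$, $\vartheta^2\leq o(1)G$. After possibly changing the sign of $w_n$, its initial direction tends to $\psi_0$.

Its apocentre distance $R$ tends to $1$ and satisfies
$$
1/R=-c_n-G+G^2/(2R^2)\leq1-G/2,
$$
because $c_n\geq-1$. Near the apocentre $\dot\theta$ is close to $-1$. So this orbit crosses the positive real axis at radius $R-O(\vartheta^2)\geq1$. At the ends of $\Psi$ the crossing radius is less than $1$. The intermediate value theorem gives $\psi_n$.

\emph{Step 2: there is a constant $B$ with $|\beta(\Gamma_n(\psi_n))|\leq B$.}

The system \eqref{LC} at the Sun is smooth in $\mu$. Hence $\Gamma_n(\psi_n)$ is $O(\mu)$-close to the entry point of the Kepler orbit of Step~1. Now regularize at Jupiter, with $\tau=0$ at the entry. Let $\zeta$ and $\zeta^0$ be the vectors $(a,b)$ along the perturbed orbit and the Kepler orbit, both formed with $\kappa=2\sqrt{2c_n+3}$. On the Kepler orbit, the physical time $s$ left before the hit satisfies $s'=-4|w|^2=-2\kappa s+O(s^2)$. Thus $|\zeta^0|\leq Ce^{-\kappa\tau}$. By \eqref{LC}, the function $y=|\zeta-\zeta^0|$ satisfies $y(0)\leq C\mu$ and
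$$
y'\leq\big(\kappa+C(|\zeta^0|+y)^2+C\mu\big)y+C\mu|\zeta^0| .
$$
Let $\tau_1=\frac1{2\kappa}\log\frac1\mu$. As long as $\tau\leq\tau_1$ and $y\leq\mu^{1/4}$, the integral of $(|\zeta^0|+y)^2+\mu$ is bounded. Gronwall's inequality then gives $y\leq C\mu e^{\kappa\tau}\leq C\sqrt\mu$. So this bound holds up to $\tau_1$, and $|\zeta(\tau_1)|\leq C\sqrt\mu$. This proves Step~2.

\emph{Step 3: conclusion.}
A collision with the Sun before the entry into $D$ can only occur at a time $\tau=o(1)$. The solutions of \eqref{LC} that end at $w=0$ have the form $w(-\tau)=-\tau\big(\sqrt{8m}\,e^{i\varphi}+O(\tau)\big)$, with a smooth remainder. As with geodesic polar coordinates, they foliate a punctured neighbourhood of $w=0$ of uniform size. So at most one $\psi\in\Psi$ gives such a collision. Hence $\Gamma_n$ maps one of the two components of $\Psi\setminus\{\psi_n\}$ into $\RR_n$.

Take $B<\beta_1<\beta_2$ with $\Delta(\beta_1)<\frac\pi2$. By \eqref{ends} and Step~2, this component contains an interval that $\beta\circ\Gamma_n$ maps onto $[\beta_1,\beta_2]$, taking endpoints to endpoints. As in Lemma~\ref{lem:aimed}, it follows from Lemma~\ref{lem:flyby} that $\E$ is attainable on $I=-\frac\pi2+\Delta([\beta_1,\beta_2])$.
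\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fan}]
Let $q=\lim q^n$. The case $q=1$ is Lemma~\ref{lem:jupiter}. In the other cases it suffices, by Lemma~\ref{lem:aimed}, to find an attainable path aimed at Jupiter. If $q\notin\{0,1,\infty\}$, then $x_q$ on a compact subinterval of $I_q$ is a limit of paths in the fibres over $q^n$, and Lemma~\ref{lem:kepler} applies. Lemmas~\ref{lem:infty} and~\ref{lem:sun} cover $q=\infty$, and $q=0$ with $c>-1$. Finally let $q=0$ and $c=-1$. By \eqref{Gphi}, the attainable path of Lemma~\ref{lem:border} lies on the orbits of $x_1(G)$, with $G$ in a subinterval of $(0,1)$. These orbits do not return to $1$ before leaving $D$. So the path is aimed at Jupiter by Lemma~\ref{lem:kepler}.
\end{proof}

\subsection{Joining the two ends}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Suppose the statement is false. By Corollary~\ref{cor:nonneg}, there are then $\mu_n\to0$, energies $c_n\in[-1,0)$ and points $q_0^n\neq q_1^n$ that are not joined by a chord in $\Sigma_n$. We may assume that $c_n\to c$. Apply Proposition~\ref{prop:fan} to the starting points $q_0^n$, and then to the conjugate points $\overline{q_1^n}$. We obtain sets $\RR_n,\RR_n'$ and finite sets $Z,Z'$.

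For $G$ slightly below $-c$, let $\gamma_{\phi(G)}$ be the orbit with angular momentum $G$ and $\cos\phi(G)>0$. It exists since $f(1,-c)=2-c^2>0$. It stays outside the unit circle until its first apocentre, which it reaches at a polar angle $\vartheta(G)$. As $G\nearrow-c$ the time to the apocentre diverges, so $\vartheta(G)\to-\infty$. We can therefore choose $G_1<G_2<-c$ and $l\in\Z$ such that $\phi([G_1,G_2])$ avoids $Z\cup Z'$ and
$$
\vartheta(G_1)>\pi l>\vartheta(G_2).
$$

Near these apocentres, the surface $\{\dot r=0\}\cap\Sigma_n$ is transverse to the flow and has coordinates $(\theta,G)$. In these coordinates $\mathcal I(\theta,G)=(-\theta,G)$. Follow the paths that approximate $\E\circ\phi$ up to this surface. This gives paths $(\theta_n,G_n)$ in $\RR_n$ and $(\theta_n',G_n')$ in $\RR_n'$. Each is uniformly close to a reparametrization of $G\mapsto(\vartheta(G),G)$ that preserves the endpoints.

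On the square $[G_1,G_2]^2$ consider the map
$$
(G,G')\mapsto\big(\vartheta(G)+\vartheta(G')-2\pi l,\ G-G'\big).
$$
On the boundary, its second component vanishes only at two corners and changes sign there. At these corners the first component has opposite signs. So the boundary has winding number $\pm1$ around the origin. For large $n$ the same holds for
$$
(s,s')\mapsto\big(\theta_n(s)+\theta_n'(s')-2\pi l,\ G_n(s)-G_n'(s')\big)
$$
on $[0,1]^2$, and this map has a zero. We obtain a point $x\in\RR_n$ with $\mathcal I(x)\in\RR_n'$. Since $\mathcal I$ reverses time, the orbit through $x$ runs without collision from $q_0^n$ to $q_1^n$. This is a contradiction.
\end{proof}

\section{Confinement below energy $-1$}

It remains to prove Theorem~\ref{thm:main}(b). We use Moser's twist theorem \cite{Mos} in the following form. Let $T$ be a smooth function on a compact interval with $T'>0$, and consider the map $(\theta,G)\mapsto(\theta-T(G),G)$ of the corresponding annulus. Every exact symplectic embedding sufficiently close to it in the $C^\infty$ topology has an invariant graph $G=h(\theta)$ in the interior of the annulus. The required closeness is uniform when $T$ ranges over a compact family.

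\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Over the equilateral Lagrange points we have $H_\mu\geq-\frac32+\frac12\mu(1-\mu)$. So no chord of energy $c\leq-\frac32$ starts there. We may thus assume that $\delta<\frac12$ and $-\frac32\leq c\leq-1-\delta$. All estimates below are uniform in $c$.

In the heliocentric coordinates $y=q+\mu$, $P=p+i\mu$ we have
$$
H_\mu=\tfrac12|P|^2-G-\frac{1-\mu}{|y|}-\frac{\mu}{|y-1|}+\mu\operatorname{Re}y-\frac{\mu^2}2,
$$
where now $G=y\wedge P$ and $\theta=\arg y$. Put $r_*=1/(1+\delta/4)$ and
$$
\mathcal U_\mu=\{H_\mu=c,\ |y|\leq r_*,\ \delta/8\leq G\leq5\delta/8\}.
$$
This set is compact and uniformly away from both primaries, because $r_*<1$ and $|G|\leq C|y|^{1/2}$ for $|y|\leq r_*$. For $\mu=0$ it is filled by Kepler ellipses of inertial energy $c+G\leq-1-3\delta/8$. Their apocentre distances are at most $1/(1+3\delta/8)<r_*$. They are not circular, since $1+2(c+G)G^2>0$. The return map to the apocentres is $(\theta,G)\mapsto(\theta-T(G),G)$, with $T$ as in \eqref{twist}.

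For small $\mu$, the return map to the nearby section $\{\la y,P\ra=0\}$ is a smooth $O(\mu)$ perturbation of this map. It is exact symplectic, as the Liouville form restricts to $G\,d\theta$ on the section. Moser's theorem gives an invariant graph in $\{\delta/4<G<\delta/2\}$, and the return map preserves its two sides. An orbit in $\mathcal U_\mu$ meets the section at bounded time intervals, and $G$ changes by $O(\mu)$ in between. Hence no orbit passes within $\mathcal U_\mu$ from $G=\delta/8$ to $G=5\delta/8$.

Choose $q_0$ so close to the Sun that $G<\delta/8$ at all points of $H_\mu^{-1}(c)$ over $q_0$. Over the circle $|y|=r_*$, the energy relation gives
$$
G\geq-c-1/r_*-O(\mu)\geq3\delta/4-O(\mu)>5\delta/8 .
$$
An orbit from $q_0$ to this circle would therefore have to cross $\mathcal U_\mu$, which is impossible. So $q_0$ is joined to no point with $|q-S|\geq r_*$.
\end{proof}

\end{document}
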